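\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title{Repeated Parts and the Conjectures of Reiner--Stanton,\\
Stanley--Zanello and Bergeron on Gaussian Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the conjecture of Stanley and Zanello on the unimodality of differences of Gaussian polynomials. It follows from a comparison theorem for partitions in two boxes, which also gives the conjectures of Reiner--Stanton and of Bergeron--Zanello in all but finitely many of the remaining cases. For long boxes the proof rests on a step that resembles the treatment of repeated parts in Sills' bijection for the Rogers--Selberg identities.
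\end{abstract}

\section{Introduction}
The partitions with at most $k$ parts, none larger than $n$, are generated by the Gaussian polynomial
\[ G_{k,n}(q):=\qb{k+n}{k}=\prod_{i=1}^k\frac{1-q^{n+i}}{1-q^i}. \]
The following fact was asserted by Cayley in 1856 and proved by Sylvester~\cite{syl} in 1878.

\begin{thm}[Cayley--Sylvester]
The coefficients of $G_{k,n}(q)$ form a symmetric unimodal sequence.
\end{thm}

A combinatorial proof came more than a century later from O'Hara~\cite{oh}, and Zeilberger~\cite{z} turned it into the identity known as KOH.

In 1998, Reiner and Stanton~\cite{rs} showed that certain differences of Gaussian polynomials are also unimodal, and predicted a larger family. Put
\[ f(k,m,j):=\qb mk-q^{t}\qb j{k-2},\qquad t=\frac{k(m-j)}2+j-2k+2, \]
where $j\geqq k-2$. The choice of $t$ gives the two terms a common center.

\begin{conj}[Reiner--Stanton]\label{RS}
If $m$ is even, $j=m+4r-4$ for an integer $r\geqq0$, and $t\geqq0$, then $f(k,m,j)$ is nonnegative and unimodal.
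\end{conj}

Stanley and Zanello~\cite{sz} analyzed $f(k,m,j)$ for $k\leqq5$, found an isolated exception to Conjecture~\ref{RS} with $k=3$, and proposed the following.

\begin{conj}[Stanley--Zanello]\label{SZ}
Let $k\geqq5$, and let $m$ be sufficiently large in terms of $k$. Then $f(k,m,j)$ is nonnegative and unimodal whenever $t$ is a nonnegative integer other than $1$.
\end{conj}

They proved the case $k=5$. Koutschan, Uncu and Wong~\cite{kuw} treated $k=6,7$ by computer algebra.

A related difference arises from Foulkes' problem on plethysm. Its nonnegativity was conjectured by Bergeron~\cite{b}, and its unimodality by Zanello~\cite{zan}.

\begin{conj}[Bergeron--Zanello]\label{BZ}
If $1\leqq a\leqq b\leqq c\leqq d$ and $ad=bc$, then $G_{b,c}-G_{a,d}$ is nonnegative and unimodal.
\end{conj}

Zanello proved this for $a\leqq3$ and $b\geqq4$. Cases in which $a$ divides $b$ or $c$ have been treated algebraically; see~\cite{ggs,rswy}. All three conjectures concern instances of the following comparison, which is our main result.

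\begin{thm}\label{main}
There is an absolute constant $c_0$ with the following property. Let $a,b,c,d,t$ be nonnegative integers with
\[ a<b,\qquad 5\leqq b\leqq c,\qquad c\geqq c_0,\qquad bc-ad=2t. \]
Then $G_{b,c}(q)-q^tG_{a,d}(q)$ is nonnegative and unimodal if and only if $t\neq1$.
\end{thm}

\begin{cor}\label{cor}
\begin{enumerate}
\item[(i)] Conjecture~\ref{SZ} is true, and $m\geqq k+\max(k,c_0)$ suffices.
\item[(ii)] Conjecture~\ref{RS} has at most finitely many exceptions $(k,m,r)$ with $5\leqq k\leqq m-5$.
\item[(iii)] Conjecture~\ref{BZ} has at most finitely many exceptions $(a,b,c,d)$ with $b\geqq4$.
\end{enumerate}
\end{cor}

\begin{proof}
For (i), take $(a,b,c,d)=(k-2,k,m-k,j-k+2)$.

In (ii) the boxes are $k\times(m-k)$ and $(k-2)\times(m-k+4r-2)$, and $t=m-k-(2r-1)(k-2)$ is even. If $r=0$, or if $m-k>k-2$, the second box has a side shorter than both sides of the first, so Theorem~\ref{main} applies once $m\geqq2c_0$. Otherwise $t\geqq0$ forces $r=1$ and $m-k=k-2$, and then $f=0$.

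In (iii) the case $a=b$ is trivial, the case $a<b=4$ is Zanello's, and the rest is the case $t=0$ of Theorem~\ref{main}.
\end{proof}

One step of our proof resembles Sills' bijection~\cite{s} between Gordon's partitions for the modulus $7$ and those generated by the Rogers--Selberg series. There a repeated part $R,R$ is taken out as a single object, the parts below it are shifted by two, and the process is repeated on what remains. Extracting a pair lowers the number of parts from $k$ to $k-2$, exactly as in $f(k,m,j)$. In \S\ref{pair} we carry out a similar step on symmetric polynomials, where it respects the center of symmetry. Two extractions prove Theorem~\ref{main} when $c$ exceeds a fixed power of $b$, which already settles Conjecture~\ref{SZ}. The other boxes are treated analytically in \S\ref{wide}.

\section{Definitions}
\subsection{Standard Definitions}
Let $p(w)$ be the number of partitions of $w$, and $P_k(w)$ the number with all parts in $\{2,\dots,k\}$. Let $p_{k,n}(w)$ be the coefficient of $q^w$ in $G_{k,n}$, and put
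\[ \Delta_{k,n}(w):=p_{k,n}(w)-p_{k,n}(w-1),\qquad N_{k,n}(w):=\sum_{v\leqq w}p_{k,n}(v). \]
All of these vanish for $w<0$.

Let $X_{k,n}$ be the space of symmetric complex polynomials in $x_1,\dots,x_k$ of degree at most $n$ in each variable, with $X_{k,n}=0$ for $n<0$. The group $SL_2(\mathbb C)$ acts on it by applying one fractional linear substitution to all the variables and multiplying by the $n$th power of each denominator. The irreducible modules are $V_n:=X_{1,n}$. By the Cayley--Sylvester formula,
\begin{equation}\label{CS}
X_{k,n}\cong\bigoplus_{0\leqq w\leqq kn/2}V_{kn-2w}^{\,\oplus\Delta_{k,n}(w)}.
\end{equation}
By the Clebsch--Gordan rule, if $A\geqq B$ and $A+B+j+\nu$ is even, then $V_\nu$ occurs in $V_A\otimes V_B\otimes V_j$ with multiplicity
\begin{equation}\label{CG}
1+\min\Bigl(B,\ j,\ \nu,\ \frac{A+B-|\nu-j|}2,\ \frac{\nu+j-A+B}2\Bigr),
\end{equation}
or zero if this is negative. Indeed, one counts the $l\equiv A+B\pmod 2$ in $[A-B,A+B]\cap[\,|\nu-j|,\nu+j]$.

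The constants implied by $O$, $\ll$ and $\asymp$ are absolute, and $\epsilon$ denotes a positive absolute constant which may change from line to line.

\subsection{Special Symbols and a First Reduction}
Let $a,b,c,d,t$ be as in Theorem~\ref{main}. If $t=1$, the coefficients of the difference begin $1,0,1$, so it is not unimodal. From now on $t\neq1$. We may assume that $a\leqq d$, and that $d=0$ if $a=0$; thus $d\leqq bc$. By symmetry it suffices to prove
\begin{equation}\label{goal}
\Delta_{b,c}(w)\geqq\Delta_{a,d}(w-t)\qquad(0\leqq w\leqq bc/2).
\end{equation}
Throughout we write
\[ \nu:=bc-2w. \]
The two sides of~\eqref{goal} are the multiplicities of $V_\nu$ in $X_{b,c}$ and in $X_{a,d}$.

\begin{lem}\label{euler}
We have $\Delta_{a,d}(v)\leqq P_a(v)$, and $\Delta_{a,d}(v)\leqq N_{a-2,d}(v)$ if $a\geqq2$. Moreover, \eqref{goal} holds for $w\leqq c$.
\end{lem}

\begin{proof}
Lowering $\pi_1$ by one is injective on partitions with $\pi_1>\pi_2$. So $\Delta_{a,d}(v)$ is at most the number of partitions of $v$ in the box with $\pi_1=\pi_2$. Such a partition is determined by $\pi_3,\pi_4,\dots$, and its conjugate has all parts in $\{2,\dots,a\}$. This gives both bounds.

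If $w\leqq c$ then $\Delta_{b,c}(w)=P_b(w)$. Adjoining a fixed partition of $t$ into $2$'s and $3$'s shows that $P_a(w-t)\leqq P_b(w)$.
\end{proof}

Henceforth $c<w\leqq bc/2$.

\section{Extracting a Repeated Pair}\label{pair}
\subsection{The Map}
\begin{defn}
For $k\geqq3$ and $F\in X_{k,n}$, let
\[ (\rho F)(x_1,\dots,x_{k-2};y):=F(x_1,\dots,x_{k-2},y,y). \]
Also put $D_k:=\prod_{1\leqq i<j\leqq k}(x_i-x_j)^2$.
\end{defn}

\begin{lem}\label{extract}
If $k\geqq3$ and $n\geqq2k-4$, then $X_{k,n}$ has a submodule isomorphic to
\[ X_{k,\,n-2k+2}\ \oplus\ \bigl(V_{2n-2k+4}\otimes X_{k-2,\,n-2k+4}\bigr). \]
\end{lem}

\begin{proof}
The map $\rho$ is equivariant, and its kernel is $D_kX_{k,n-2k+2}$. Let $h(x;y)$ lie in $X_{k-2,n-2k+4}\otimes V_{2n-2k+4}$. Replace each $y^l$ in $h$ by
\[ \tfrac12\bigl(y^{\lfloor l/2\rfloor}z^{\lceil l/2\rceil}+y^{\lceil l/2\rceil}z^{\lfloor l/2\rfloor}\bigr) \]
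to obtain $\tilde h(x;y,z)$, and form
\[ \tilde h(x;y,z)\,D_{k-2}\prod_{i=1}^{k-2}(x_i-y)(x_i-z). \]
This has degree at most $n$ in each of its $k$ variables. Let $F\in X_{k,n}$ be its sum over the $\binom k2$ choices of the pair $\{y,z\}$ among $k$ variables. When two variables are set equal, every term vanishes except the one in which they form the chosen pair. Hence
\[ \rho F=h\,D_{k-2}\prod_{i=1}^{k-2}(x_i-y)^2 . \]
Multiplication by a difference of two variables is injective and equivariant, the degree bound of each of the two being raised by one. So the kernel and the image of $\rho$ contain the two stated summands, and complete reducibility finishes the proof.
\end{proof}

\begin{exmp}
For $k=n=3$ the lemma gives $V_4\otimes V_1\subset X_{3,3}$. Correspondingly,
\[ G_{3,3}(q)-q^2(1+q+q^2+q^3+q^4)(1+q)=1+q+\dots+q^9. \]
\end{exmp}

\begin{rem}
The variable $y$ plays the part of Sills' repeated pair, and the factor $\prod(x_i-y)^2$ that of his shift by two. The two summands are the terms of KOH~\cite{z} indexed by $\langle1^k\rangle$ and $\langle1^{k-2}2\rangle$, so the lemma also follows from O'Hara's work. Restriction to diagonals is the device used by Feigin and Stoyanovsky~\cite{fs} for Gordon's identities.
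\end{rem}

\subsection{Counting the Remaining Parts}
Let $\Phi_k(x)$ be the volume of $\{u\in[0,1]^k:\sum u_i\leqq x\}$. Scaling shows that
\begin{equation}\label{scale}
\Phi_k(\lambda x)\leqq\lambda^k\Phi_k(x)\qquad(\lambda\geqq1).
\end{equation}
We also have
\begin{equation}\label{vol}
n^k\Phi_k\Bigl(\frac vn\Bigr)\leqq k!\,N_{k,n}(v)\leqq(n+k)^k\Phi_k\Bigl(\frac{v+k^2}{n+k}\Bigr).
\end{equation}
For the left inequality, round each coordinate down and sort. For the right one, add $0,1,\dots,k-1$ to make the parts distinct, and attach a unit cube to each of the $k!$ rearrangements.

\begin{lem}\label{window}
Let $k\geqq1$, let $n/k^4$ exceed a sufficiently large absolute constant, and put $L=\lceil2n/3\rceil$. For integers $0\leqq v_0\leqq kn/2$,
\[ \sum_{v=v_0-2L+2}^{v_0}\Delta_{k,n}(v)\gg\frac{n^{k-1}}{k^2\,k!}\,\Phi_k\Bigl(\frac{v_0}n\Bigr). \]
\end{lem}

\begin{proof}
The density $\phi=\Phi_k'$ is log-concave and symmetric about $k/2$. Put $\tau=\phi(k/2-2/3)/\phi(k/2)$. We claim that $1-\tau\gg1/k$. For $k=1$ we have $\tau=0$. For each $k\geqq2$ we have $\tau<1$, since $\phi$ is a polynomial of exact degree $k-1$ between consecutive integers of $[0,k]$. As $k\to\infty$, Laplace's method applied to
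\[ \phi(k/2-y)=\frac1{2\pi}\int_{-\infty}^\infty\Bigl(\frac{\sin(\theta/2)}{\theta/2}\Bigr)^k\cos y\theta\,d\theta \]
gives $\phi(k/2)\asymp k^{-1/2}$ and $\phi(k/2)-\phi(k/2-2/3)\asymp k^{-3/2}$. The claim follows.

Put $h=L/n$ and $x_0=v_0/n$. By log-concavity, $\phi(x-h)\leqq\tau\phi(x)$ for $x\leqq k/2$. Integrating over $(x_0-h,x_0]$ and over $(-\infty,x_0]$ gives
\[ \Phi_k(x_0)-2\Phi_k(x_0-h)+\Phi_k(x_0-2h)\geqq(1-\tau)^2\Phi_k(x_0). \]
Since $\phi$ is nondecreasing up to $x_0$, we have $\phi(x)\leqq2\Phi_k(x_0)$ for $x\leqq x_0-1/2$. So~\eqref{vol} yields
\[ k!\,N_{k,n}(v_0-L)\leqq n^k\bigl(\Phi_k(x_0-h)+O(k^2/n)\Phi_k(x_0)\bigr). \]
Using the lower bound in~\eqref{vol} at $v_0$ and $v_0-2L$, we obtain
\[ N_{k,n}(v_0)-2N_{k,n}(v_0-L)+N_{k,n}(v_0-2L)\gg\frac{n^k}{k^2\,k!}\Phi_k(x_0). \]
The left side is the coefficient of $q^{v_0}$ in $(1+q+\dots+q^{L-1})^2(1-q)G_{k,n}$. It is therefore at most $L$ times the sum in the lemma.
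\end{proof}

\subsection{Long Boxes}
\begin{prop}\label{long}
There is an absolute constant $C_0$ such that~\eqref{goal} holds whenever $c\geqq C_0b^8$.
\end{prop}

\begin{proof}
Put $k=b-4\geqq1$ and
\[ \gamma=\frac w{bc}\in\Bigl(\frac1b,\frac12\Bigr],\quad \delta=1-2\gamma,\quad s=\gamma c,\quad W_i=\frac{c^i\,\Phi_i(\gamma i)}{i!}, \]
with $W_0=1$. Thus $\nu=\delta bc$. We shall prove, for large $C_0$ and with implied constants independent of it, that
\begin{align}
\Delta_{b,c}(w)&\gg\frac c{b^8}\,\min(\nu+1,s)\,W_k,\label{lower}\\
\Delta_{a,d}(w-t)&\ll\min(\nu+1,s)\,W_k.\label{upper}
\end{align}
These imply the proposition.

\emph{Proof of~\eqref{lower}.} Let $T=\lfloor w/(100b^3)\rfloor$ and $0\leqq i,i'<T$. Apply Lemma~\ref{extract} repeatedly to $X_{b,c}$: take the first summand $i$ times, then the second, then the first $i'$ times, then the second. This produces a direct sum of $T^2$ submodules $V_A\otimes V_B\otimes X_{k,n}$, where
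\[ n=c-2(b-1)i-2(b-2)-2(b-3)i'-2(b-4), \]
the numbers $A$ and $B$ are even, and
\[ 2c\geqq A\geqq B\geqq2n,\qquad 0\leqq c-n\leqq4bT\leqq\frac s{25b}. \]

Fix one of these submodules, and put $v_0=\lfloor\gamma(k-\frac12)n\rfloor$. For $v$ in the range of Lemma~\ref{window}, the number $j=kn-2v$ has the parity of $\nu$ and satisfies
\[ \delta kn+\gamma n\leqq j\leqq\delta kn+\gamma n+\tfrac83n+2. \]
It follows that
\begin{gather*}
j\geqq0.99s,\qquad \nu-j\leqq4c-8s+\frac s{25},\qquad j-\nu\leqq\frac{19}6n+2,\\
A+B\geqq4n\geqq4c-\frac s{25},\qquad A-B\leqq\frac s{50}.
\end{gather*}
As $s\leqq c/2$, formula~\eqref{CG} shows that $V_\nu$ occurs in $V_A\otimes V_B\otimes V_j$ at least $1+\min(\nu,s/4)$ times.

Next, $n^k\geqq c^k/2$ and $v_0/n\geqq\gamma(k-\frac34)$. By~\eqref{scale}, $n^k\Phi_k(v_0/n)\gg k!\,W_k$. So by~\eqref{CS} and Lemma~\ref{window}, the number of summands $V_j$ of $X_{k,n}$ in our range is $\gg W_k/(b^2c)$. Summing over the $T^2$ submodules and using $T\gg c/b^3$ gives~\eqref{lower}.

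\emph{Proof of~\eqref{upper}.} We have $\Phi_{i+1}(\gamma(i+1))\geqq\gamma\Phi_i(\gamma i)$, so $W_{i+1}\geqq(s/b)W_i\geqq3W_i$ for $0\leqq i<k$. In particular $W_k\geqq1$. This disposes of $a\leqq2$, where the left side of~\eqref{upper} is at most $1$.

Let $1\leqq i\leqq\min(a,k)$ and $\lambda=(b+1)/i$. Since $id\leqq bc$ and $i^2\leqq s$, we have $d+i\leqq\lambda c$ and $w+i^2\leqq\lambda\gamma ic$. So~\eqref{vol} gives
\begin{equation}\label{Nup}
N_{i,d}(w)\leqq\lambda^iW_i\leqq3^{b+1-i}W_i\leqq3^5W_k.
\end{equation}
With Lemma~\ref{euler}, this proves~\eqref{upper} for $a\leqq b-2$.

Now let $a=b-1$. The $(k+1)$st part of a partition of size at most $w$ is at most $w/(k+1)$. By Lemma~\ref{euler} and~\eqref{Nup},
\[ \Delta_{a,d}(w-t)\leqq N_{k+1,d}(w)\leqq\Bigl(\frac w{k+1}+1\Bigr)N_{k,d}(w)\ll sW_k. \]
It remains to treat $\nu+1<s$. Then $2\gamma\geqq1-1/(2b)$, so $\Phi_k(\gamma k)\geqq1/4$ by~\eqref{scale}. Clearly $X_{a,d}\subset V_d^{\otimes3}\otimes X_{k,d}$. By~\eqref{CG}, each $V_l$ occurs at most $l+1=\dim V_l$ times in $V_d^{\otimes3}$. Decomposing $V_\nu\otimes X_{k,d}$ into irreducibles, and using $d\leqq bc/(b-1)$, we get
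\[ \Delta_{a,d}(w-t)\leqq\dim(V_\nu\otimes X_{k,d})=(\nu+1)\binom{d+k}k\ll(\nu+1)\frac{c^k}{k!}\ll(\nu+1)W_k.\qedhere \]
\end{proof}

\section{The Remaining Boxes}\label{wide}
In this section $b\leqq c<C_0b^8$. By taking $c_0$ large we may assume that $b$ is large. The symbol $o(1)$ refers to $b\to\infty$, uniformly in the other parameters.

\subsection{Comparing the Two Boxes}
Let $n_h$ be the number of cells $(i,j)$ with $i+j-1\leqq h$ in the $b\times c$ box, minus the corresponding number for the $a\times d$ box.

\begin{lem}\label{cells}
We have $0\leqq n_h\leqq bc$ for all $h$. Also $n_h=0$ for $h\leqq a$, $n_{a+1}\geqq1$, and $n_h=2t$ for $h\geqq H:=\max(b+c,a+d)$.
\end{lem}

\begin{proof}
Writing $x_+=\max(x,0)$, we have
\[ n_h-n_{h-1}=\min(h,b,b+c-h)_+-\min(h,a,a+d-h)_+ . \]
This is zero for $h\leqq a$, positive for $h=a+1$, and nonnegative for $h\leqq b+c-a$. For larger $h$ it is either zero or has the sign of $b+c-a-d$. Since the final value of $n_h$ is $2t\geqq0$, no $n_h$ is negative.
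\end{proof}

\subsection{Small Weights}
Write $\nabla p(m)=p(m)-p(m-1)$ and $K=\pi\sqrt{2/3}$. The first term of the Hardy--Ramanujan formula~\cite{hr} gives
\[ p(m)=\bigl(1+O(e^{-\sqrt m})\bigr)\frac1{2\pi\sqrt2}\,\frac d{dm}\,\frac{e^{K\sqrt{m-1/24}}}{\sqrt{m-1/24}}. \]
Hence $\nabla^ip(m)\asymp m^{-i/2}p(m)$ for $i\leqq3$ and large $m$, and
\begin{equation}\label{decay}
p(m-j)\leqq\exp(-\epsilon b^{1/20})\,p(m)\qquad(0\leqq m\leqq b^{1.9},\ j\geqq b/3).
\end{equation}

\begin{prop}\label{small}
Inequality~\eqref{goal} holds for $c<w\leqq b^{1.9}$.
\end{prop}

\begin{proof}
At most $2w\,p(w-b)$ partitions of $w$ fail to fit in the $b\times c$ box. Hence
\[ \Delta_{b,c}(w)\geqq\nabla p(w)-2w\,p(w-b). \]
Recall that $\nabla p$ counts partitions without $1$'s. If $t\geqq2$, Lemma~\ref{euler} gives
\[ \Delta_{a,d}(w-t)\leqq\nabla p(w-2)\leqq\nabla p(w)-\epsilon\,p(w)/w. \]
If $t=0$ and $a\leqq b/2$, we exclude the partitions containing the part $i=\lfloor b/2\rfloor+1$ and get $\Delta_{a,d}(w)\leqq\nabla p(w)-\nabla p(w-i)$. In both cases~\eqref{goal} follows from~\eqref{decay}.

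Now let $t=0$ and $a>b/2$, and suppose $k,n\geqq a$. By Bonferroni's inequalities, the number of partitions of $w$ with a part above $n$ is $\sum_{i>n}p(w-i)+O(E)$, where $E=w^2p(w-2a)$. By conjugation the same holds for more than $k$ parts, with $k$ in place of $n$. The number with both properties is $O(E)$, as we see by removing the first row and column. Thus
\[ \Delta_{k,n}(w)=\nabla p(w)-p(w-k-1)-p(w-n-1)+O(E). \]
From the definition of $n_h$,
\[ (1-q)^3\sum_hn_hq^h=q\bigl((1-q^b)(1-q^c)-(1-q^a)(1-q^d)\bigr). \]
Put $m=w-a-1$. Since $\nabla^3p$ takes only finitely many negative values, Lemma~\ref{cells} gives
\[ \Delta_{b,c}(w)-\Delta_{a,d}(w)=\sum_hn_h\nabla^3p(w-h)+O(E)\geqq\nabla^3p(m)-O(bc+E). \]
Now $(b-a)(c-a)=a(a+d-b-c)$ is a positive multiple of $a$, so $m\geqq c-a\geqq\sqrt a$. Hence $bc=o(\nabla^3p(m))$. By~\eqref{decay}, $E=o(\nabla^3p(m))$ too.
\end{proof}

\subsection{Estimates for a Single Box}
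Define the even entire function
\[ g_{k,n}(z):=e^{knz/2}G_{k,n}(e^{-z})=\prod_{i=1}^k\frac{\sinh((n+i)z/2)}{\sinh(iz/2)}. \]
Let $S(y)=(\sinh y)/y$ and
\[ \Omega=\{y:\operatorname{Re}y\geqq0,\ |\operatorname{Im}y|\leqq\max(1,\operatorname{Re}y)\}. \]
On $\Omega$ we have $|S(y)|\asymp S(\operatorname{Re}y)$, and the functions $S'/S$ and $(y\coth y)'$ are bounded.

The use of independent geometric variables in the next proof follows Melczer, Panova and Pemantle~\cite{mpp}, who found the asymptotics of $p_{k,n}$ and $\Delta_{k,n}$ for boxes of bounded aspect ratio.

\begin{lem}\label{one}
Let $k\leqq n$ and $\beta\geqq0$, and write $g=g_{k,n}$. Put $\ell=\min(n,1/\beta)$ and $\kappa=\min(k,1/\beta)$, and assume $\kappa\geqq2$. Then, for $z=\beta+\mathrm i\theta$:
\begin{enumerate}
\item[(i)] $\sigma^2:=(\log g)''(\beta)\asymp\kappa\ell^2$;
\item[(ii)] $|(\log g)'''(z)|\ll\kappa\ell^3$ if $|\theta|\leqq1/\ell$;
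\item[(iii)] $|g(z)|\ll k^4\exp\bigl(-\epsilon\kappa\min(1,\ell^2\theta^2)\bigr)g(\beta)$ if $|\theta|\leqq\pi$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) We have $\sigma^2=\sum_{i\leqq k}\bigl(u(n+i)-u(i)\bigr)$, where
\[ u(h)=\frac1{\beta^2}-\frac{h^2}{4\sinh^2(h\beta/2)}, \]
read as $h^2/12$ when $\beta=0$. The function $u$ is positive and increasing. Each term with $i\leqq\kappa/2$ is at least $u(\ell)-u(\ell/2)\gg\ell^2$. Every term is at most $u(2n)\ll\ell^2$. If $1/\beta<k$, we use instead $\sigma^2\leqq\sum_{i\geqq1}i^2/\sinh^2(i\beta/2)\ll\beta^{-3}$.

(ii) Up to a constant, $\log g$ is a sum of $2k$ terms $\pm\log S(hz/2)$ with $h\leqq2n$, and $hz/2\in\Omega$. On $\Omega$,
\[ (\log S)'''(y)=\frac{2\cosh y}{\sinh^3y}-\frac2{y^3}=O\bigl(\min(1,|y|^{-3})\bigr), \]
so each term contributes $O(\ell^3)$. If $1/\beta<k$, note that the multiples of $z^{-3}$ cancel. What is left is $O\bigl(\sum_{h\geqq1}\beta^{-3}e^{-h\beta/2}\bigr)=O(\beta^{-4})$.

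(iii) Let $M_0,\dots,M_n$ be independent, with $\Pr(M_j=m)=(1-x_j)x_j^m$ and $x_j=\alpha e^{-\beta j}$. Choose $\alpha\in(0,1)$ so that $M=\sum M_j$ has mean $k$. Given $M=k$, the $M_j$ are the multiplicities of a partition $\pi$ in the box, drawn with probability proportional to $e^{-\beta|\pi|}$. Fourier inversion in $M$ therefore gives
\begin{equation}\label{char}
\frac{|g(z)|}{g(\beta)}\leqq\frac1{\Pr(M=k)}\,\sup_\omega\prod_{j=0}^n\bigl(1+2x_j(1-\cos(\omega+j\theta))\bigr)^{-1/2}.
\end{equation}

The law of $M$ is log-concave, and its variance is less than $R=k^2+k+1$. If it has a mode at or above $k$, then Markov's inequality gives $\Pr(M=k)\geqq(k+1)^{-2}$. Otherwise, the Cauchy--Schwarz inequality applied to $\mathrm E(M-k+1)=1$ gives $\Pr(M\geqq k)\geqq1/R$. Chebyshev's inequality gives $\Pr(M\geqq k+2R)\leqq1/(4R)$, so $\Pr(M=k)\gg R^{-2}$. In either case $\Pr(M=k)\gg k^{-4}$.

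If $\alpha\leqq1/2$ then $k\leqq2\sum x_j\leqq4\alpha\ell$. So in all cases $x_j\gg\kappa/\ell$ for $0\leqq j<J:=\lfloor\ell\rfloor$. Finally,
\[ \sum_{j<J}(1-\cos(\omega+j\theta))\geqq J-\Bigl|\frac{\sin(J\theta/2)}{\sin(\theta/2)}\Bigr|\gg\ell\min(1,\ell^2\theta^2). \]
Inserting these bounds in~\eqref{char} proves (iii).
\end{proof}

\subsection{Large Weights}
\begin{prop}\label{large}
Inequality~\eqref{goal} holds for $b^{1.9}<w\leqq bc/2$.
\end{prop}

\begin{proof}
Write $g=g_{b,c}$ and $g^*=g_{a,d}$. For any $\beta\geqq0$ put
\[ I(F):=\int_{-\pi}^\pi\sinh(z/2)\,\frac{F(z)}{g(\beta)}\,e^{-\mathrm i(\nu+1)\theta/2}\,d\theta,\qquad z=\beta+\mathrm i\theta. \]
The two sides of~\eqref{goal} are $I(g)$ and $I(g^*)$, each multiplied by $g(\beta)e^{-(\nu+1)\beta/2}/\pi$. We shall show that $I(g-g^*)>0$.

\emph{Choice of $\beta$.} Let $\sigma_0^2=(\log g)''(0)$. If $\nu<\sigma_0$, take $\beta=0$. Otherwise define $\beta>0$ by $(\log g)'(\beta)=\nu/2$. This equation implies
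\[ w\leqq\sum_{i\geqq1}\frac i{e^{i\beta}-1}\leqq\frac2{\beta^2}. \]
Let $\ell,\kappa,\sigma$ be as in Lemma~\ref{one} for the $b\times c$ box. In both cases,
\begin{equation}\label{sizes}
\beta b\ll b^{1/20},\qquad \ell\geqq\kappa\gg b^{0.95},\qquad (b+\ell)/\sigma\ll b^{-0.4},\qquad\sigma\leqq b^{O(1)}.
\end{equation}
If $\beta>0$ then $\beta\sigma\gg1$. For $\beta\geqq1/c$ this follows from $\beta\ell=1$. For $\beta<1/c$ we have $(\log g)''\asymp\sigma_0^2$ on $[0,\beta]$, so $\sigma_0\leqq\nu\ll\beta\sigma_0^2$.

\emph{Evaluation of the integral.} Put $\theta_0=b^{1/10}/\sigma$. By Lemma~\ref{one} and~\eqref{sizes},
\begin{align}
g(z)&=(1+o(1))\,g(\beta)\exp\bigl(\mathrm i\theta(\log g)'(\beta)-\sigma^2\theta^2/2\bigr)&&(|\theta|\leqq\theta_0),\label{major}\\
|g(z)|&\leqq\exp(-\epsilon b^{1/5})\,g(\beta)&&(\theta_0<|\theta|\leqq\pi).\label{minor}
\end{align}
Let $F$ be $g$ or $g-g^*$. Suppose that $F$ obeys the bound in~\eqref{minor}, and that $F(z)=(1+o(1))\lambda g(z)$ for $|\theta|\leqq\theta_0$, where $\lambda\geqq\exp(-b^{1/10})$. We claim that then
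\begin{equation}\label{claim}
I(F)\gg\lambda\sigma^{-3}.
\end{equation}
The range $|\theta|>\theta_0$ is negligible, both in $I(F)$ and in the Gaussian integrals below. If $\beta>0$, then~\eqref{major} gives
\[ \frac{I(F)}\lambda=\int_{-\infty}^\infty\frac{e^{\beta/2}-e^{-\beta/2-\mathrm i\theta}}2\,e^{-\sigma^2\theta^2/2}\,d\theta+o\Bigl(\frac\beta\sigma+\frac1{\sigma^2}\Bigr)\gg\frac\beta\sigma\gg\sigma^{-2}. \]
If $\beta=0$, we first use the evenness of $F$, and obtain
\[ \frac{I(F)}\lambda=\int_{-\infty}^\infty\sin\frac\theta2\,\sin\frac{(\nu+1)\theta}2\,e^{-\sigma^2\theta^2/2}\,d\theta+o\Bigl(\frac{\nu+1}{\sigma^3}\Bigr). \]
The last integral equals
\[ \frac{\sqrt{2\pi}}{2\sigma}\bigl(e^{-\nu^2/8\sigma^2}-e^{-(\nu+2)^2/8\sigma^2}\bigr), \]
which is $\gg(\nu+1)/\sigma^3$ because $\nu<\sigma$. This proves~\eqref{claim}. In particular $I(g)\gg\sigma^{-3}$.

\emph{The ratio of the two boxes.} Put
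\[ \psi_h=\log\frac{\sinh((h+1)z/2)}{\sinh(hz/2)},\qquad r_h=\frac{\sinh(z/2)}{\sinh((h+1)z/2)}, \]
and $\chi_h=\psi_h-\psi_{h+1}=-\log(1-r_h^2)$. By telescoping, $\log g_{k,n}$ is the sum of $\psi_{i+j-1}$ over the cells of the box. Summation by parts gives
\begin{equation}\label{Lambda}
\Lambda:=\log\frac g{g^*}=\sum_{a<h<H}n_h\chi_h+2t\psi_H.
\end{equation}
At $z=\beta$ every term is nonnegative, by Lemma~\ref{cells}. Moreover,
\begin{equation}\label{terms}
\chi_h(\beta)\geqq r_h(\beta)^2\geqq\frac{e^{-h\beta}}{(h+1)^2},\qquad\psi_H(\beta)\gg\beta+\frac1H.
\end{equation}
If $\Lambda(\beta)>\log^2b$, then $|I(g^*)|\ll e^{-\Lambda(\beta)}=o(\sigma^{-3})$ and we are done. Assume from now on that $\Lambda(\beta)\leqq\log^2b$.

This assumption forces $a>\kappa/8$ and $d>c/2$. Indeed, if $a\leqq\kappa/8$, then $n_h\geqq h^2/2-ah\geqq h^2/4$ for $\kappa/2\leqq h\leqq\kappa$, and~\eqref{terms} gives $\Lambda(\beta)\gg\kappa$. If $d\leqq c/2$, then $H\leqq2c$ and $2t\geqq bc/2$, so $\Lambda(\beta)\gg b$.

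Lemma~\ref{one}(iii) for the $a\times d$ box, together with $g^*(\beta)\leqq g(\beta)$, now shows that $g^*$ obeys the bound in~\eqref{minor}. Also, if $\beta<1/c$ then $\kappa=b$, so $d\leqq8c$ and $H\leqq9c=9\ell$. Thus
\begin{equation}\label{alt}
\ell=1/\beta\qquad\text{or}\qquad H\leqq9\ell.
\end{equation}

Let $|\theta|\leqq\theta_0$. Since $\ell\theta_0=o(1)$, \eqref{alt} shows that $xz/2\in\Omega$ for $0\leqq x\leqq H+1$. For $a<h<H$ we therefore have
\[ |r_h(z)|\ll r_h(\beta)\leqq\frac1{h+1}=o(1),\qquad |r_h'(z)/r_h(z)|\ll h, \]
and so $|\chi_h'(z)|\ll h\chi_h(\beta)$. The boundedness of $(y\coth y)'$ gives $|\psi_H'(z)|\ll1$, which is $\ll\ell\,\psi_H(\beta)$ by~\eqref{terms} and~\eqref{alt}.

Put $h_0=b+\ell\log^2b$. Terms with $h>h_0$ occur in~\eqref{Lambda} only if $\ell=1/\beta$. For these,
\[ \chi_h(\beta)\leqq2e^{-(h-a-1)\beta}\,r_{a+1}(\beta)^2\leqq2\exp(-\log^2b)\,\Lambda(\beta), \]
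because $n_{a+1}\geqq1$. As $\sum_{h<H}hn_h\leqq b^{O(1)}$, we conclude that $|\Lambda'(z)|\ll h_0\Lambda(\beta)$. By~\eqref{sizes},
\[ |\Lambda(z)-\Lambda(\beta)|\ll b^{-0.3}(\log^2b)\,\Lambda(\beta)=o\bigl(\min(1,\Lambda(\beta))\bigr). \]
Hence $g(z)-g^*(z)=(1+o(1))\lambda g(z)$ for $|\theta|\leqq\theta_0$, where $\lambda=1-e^{-\Lambda(\beta)}$. Finally $\Lambda(\beta)\geqq\chi_{a+1}(\beta)\geqq\exp(-O(b^{1/20}))$, by~\eqref{terms} and~\eqref{sizes}. So~\eqref{claim} applies to $F=g-g^*$, and $I(g-g^*)>0$.
\end{proof}

Lemma~\ref{euler} and Propositions~\ref{long}, \ref{small} and~\ref{large} establish~\eqref{goal} in all cases. This proves Theorem~\ref{main}.

\section{Discussion}
By~\eqref{CS}, Theorem~\ref{main} says that $\mathrm{Sym}^a\mathrm{Sym}^d\,\mathbb C^2$ embeds in $\mathrm{Sym}^b\mathrm{Sym}^c\,\mathbb C^2$ as an $SL_2$-module whenever its hypotheses hold and $t\neq1$. The condition $b\geqq5$ is needed. The binary quartic has no covariant of order $2$, so $X_{4,c}$ never contains $X_{1,2}=V_2$. In the proof, the condition ensures that a part survives the extraction of two pairs.

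Conjecture~\ref{SZ} is proved in full. Conjectures~\ref{RS} and~\ref{BZ} are not, since Corollary~\ref{cor} leaves finitely many cases of each undecided. We have not computed $c_0$, and we do not expect the value given by these arguments to be small enough for a computer check. Removing the remaining cases will probably require an explicit embedding. Lemma~\ref{cells} holds for boxes of every size, and may be a useful guide in looking for one.

\begin{thebibliography}{99}
\bibitem{b} F. Bergeron, A $q$-analog of Foulkes' conjecture, Electron. J. Combin. 24 (2017), P1.38.
\bibitem{fs} B. L. Feigin, A. V. Stoyanovsky, Functional models for representations of current algebras and semi-infinite Schubert cells, Funct. Anal. Appl. 28 (1994) 55--72.
\bibitem{ggs} M. Gangl, \'A. Guti\'errez, M. Szwej, On the generalised Foulkes conjecture for $SL_2(\mathbb C)$ under divisibility conditions, preprint.
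\bibitem{hr} G. H. Hardy, S. Ramanujan, Asymptotic formulae in combinatory analysis, Proc. London Math. Soc. (2) 17 (1918) 75--115.
\bibitem{kuw} C. Koutschan, A. K. Uncu, E. Wong, A unified approach to unimodality of Gaussian polynomials, Proceedings of ISSAC 2023.
\bibitem{mpp} S. Melczer, G. Panova, R. Pemantle, Counting partitions inside a rectangle, SIAM J. Discrete Math. 34 (2020) 2388--2410.
\bibitem{oh} K. M. O'Hara, Unimodality of Gaussian coefficients: a constructive proof, J. Combin. Theory Ser. A 53 (1990) 29--52.
\bibitem{rswy} C. Raicu, S. V Sam, J. Weyman, F. Yang, Powers of binary forms and derived Hermite reciprocity, preprint.
\bibitem{rs} V. Reiner, D. Stanton, Unimodality of differences of specialized Schur functions, J. Algebraic Combin. 7 (1998) 91--107.
\bibitem{s} A. V. Sills, A partition bijection related to the Rogers--Selberg identities and Gordon's theorem, J. Combin. Theory Ser. A 115 (2008) 67--83.
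\bibitem{sz} R. P. Stanley, F. Zanello, A generalization of a 1998 unimodality conjecture of Reiner and Stanton, J. Comb. 11 (2020) 111--126.
\bibitem{syl} J. J. Sylvester, Proof of the hitherto undemonstrated fundamental theorem of invariants, Phil. Mag. 5 (1878) 178--188.
\bibitem{zan} F. Zanello, On Bergeron's positivity problem for $q$-binomial coefficients, Electron. J. Combin. 25 (2018), P2.17.
\bibitem{z} D. Zeilberger, Kathy O'Hara's constructive proof of the unimodality of the Gaussian polynomials, Amer. Math. Monthly 96 (1989) 590--602.
\end{thebibliography}
\end{document}
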